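\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\bP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}

\title[Special Ulrich bundles on ruled surfaces]{Special Ulrich bundles on ruled surfaces and on surfaces of small degree}
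\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct special Ulrich bundles of rank $2$ on birationally ruled surfaces of any irregularity, under purely numerical conditions on the polarization. It follows that every smooth non--degenerate complex surface of degree at most $2N-2$ in $\bP^N$ has a pfaffian Chow form. We also determine which of these surfaces are Ulrich--wild.
\end{abstract}

\maketitle

\section{Introduction and Notation}

We work over $\mathbb C$. A {\sl surface} $S\subseteq\bP^N$ is smooth, connected and projective. We write $h_S$ for its hyperplane class, $K_S$ for its canonical class, $d:=h_S^2$ for its degree, $\pi$ for its sectional genus and $q$ for its irregularity. We call $S$ {\sl ruled} if it is birational to $B\times\bP^1$ for a curve $B$, so a ruled surface need not be minimal. If $S$ is ruled and $q\ge1$, then $f$ denotes a general fibre of the ruling $p\colon S\to B$, and $a:=h_Sf$.

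A non--zero bundle $\cE$ on $S$ is {\sl Ulrich} if $\cE(-h_S)$ and $\cE(-2h_S)$ have no cohomology. An Ulrich bundle of rank $2$ is {\sl special} if its determinant is $\cO_S(3h_S+K_S)$. Such a bundle expresses the Chow form of $S$ as the pfaffian of a matrix of linear forms in the Pl\"ucker coordinates (see \cite{ESW}).

Eisenbud, Schreyer and Weyman asked whether Ulrich sheaves always exist, and how small their rank can be. Anghel \cite{An} has found complex surfaces of general type with no Ulrich bundle, whereas in positive characteristic every surface has one (see \cite{Pi}). The following part of the problem remains.

\begin{question}\label{qMain}
Which surfaces support special Ulrich bundles of rank $2$? In particular, does every ruled surface do so?
\end{question}

Such bundles exist once $h_S$ is replaced by a large multiple (see \cite{CH}). For a fixed embedding they exist on $K3$ surfaces (see \cite{Fa}) and on many geometrically ruled surfaces (see \cite{ACM}). They also exist when $p_g(S)=0$, $q\le1$ and $h^1\big(S,\cO_S(h_S)\big)=0$ (see \cite{Cs1}, \cite{Cs2}). Related results are in \cite{Bea}, \cite{Cs4}, \cite{Kim} and \cite{Lo}. In \cite{Cs3}, Casnati goes through the classification of surfaces of degree at most $8$ class by class.

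Our main result uses no such classification and no assumption on $h^1\big(S,\cO_S(h_S)\big)$. It allows any irregularity and any reducible fibres.

\begin{theorem}\label{tRuled}
Let $S\subseteq\bP^N$ be a ruled surface satisfying one of the following conditions.
\begin{enumerate}
\item $q\le1$ and $K_S(h_S+K_S)\le-q$.
\item $q\ge2$, $K_S(h_S+K_S)\le3(1-q)$ and $d\ge2a^2(q-1)$.
\item $h_SK_S\le0$.
\end{enumerate}
Then $S$ supports a special Ulrich bundle of rank $2$.
\end{theorem}

We deduce analogues of Theorems 1.3 and 1.4 of \cite{Cs3} in which the degree is bounded only in terms of the codimension.

\begin{theorem}\label{tSmall}
Let $S\subseteq\bP^N$ be a non--degenerate surface of degree $d\le2N-2$.

Then $S$ supports a special Ulrich bundle of rank $2$, hence its Chow form is pfaffian.
\end{theorem}

Recall that $S$ is {\sl Ulrich--wild} if it has families of arbitrarily large dimension of pairwise non--isomorphic indecomposable Ulrich bundles.

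\begin{theorem}\label{tWild}
Let $S\subseteq\bP^N$ be a non--degenerate surface of degree $d\le2N-2$.

Then $S$ fails to be Ulrich--wild exactly when $d\le4$ and $\pi=0$.
\end{theorem}

These results fall short of a complete answer to Question \ref{qMain}. The method does not reach all ruled surfaces, not even all rational ones (see Remark \ref{rLimit}), and it gives nothing new on surfaces which are not ruled.

The proof starts from the Serre construction on general points, as in \cite{Bea}, \cite{Cs1} and \cite{Cs2}. For $q\ne1$ the resulting bundle has unwanted sections. Following the strategy of Faenzi \cite{Fa}, we remove them by deforming the bundle. The main point is a parameter count which controls the curves along which a section of a deformation can vanish. We balance the bundle along the ruling by the priority condition of Hirschowitz--Laszlo and Walter (see \cite{Wa}).

Section \ref{sGeneral} contains preliminaries, and Section \ref{sCount} the parameter count. Theorem \ref{tRuled} is proved in Section \ref{sRuled}, and Theorems \ref{tSmall} and \ref{tWild} in Section \ref{sSmall}.

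\section{General results}\label{sGeneral}

Until the end of Section \ref{sRuled} the surface $S$ is ruled. Thus $h^0\big(S,\cO_S(K_S)\big)=0$, $h^1\big(S,\cO_S(K_S)\big)=q$ and $\chi:=\chi(\cO_S)=1-q$. We set
$$
m:=K_S(h_S+K_S),\qquad \delta:=2\chi+\frac{h_S(h_S+K_S)}2=\pi+1-2q .
$$

Let $\fM$ be the algebraic stack of bundles $\cF$ of rank $2$ with $c_2(\cF)=\delta$, endowed with an isomorphism $\det(\cF)\cong\cO_S(h_S+K_S)$. For $\cF$ in $\fM$ and a divisor $D$, the Riemann--Roch theorem gives
\begin{equation}\label{eRR}
\chi(\cF(-D))=D^2-h_SD .
\end{equation}
Let $\ad(\cF)$ be the bundle of traceless endomorphisms of $\cF$. If $\Hom(\cF,\cF(K_S))=0$, then $h^2\big(S,\ad(\cF)\big)=0$. In this case $\fM$ is smooth at $\cF$, of dimension
\begin{equation}\label{eDim}
-\chi(\ad(\cF))=4c_2(\cF)-c_1(\cF)^2-3\chi .
\end{equation}
This number does not change when $\cF$ is twisted by a line bundle.

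\begin{lemma}\label{lUlrich}
If $\cF$ is in $\fM$ and $h^0\big(S,\cF\big)=0$, then $\cF(h_S)$ is a special Ulrich bundle.
\end{lemma}
\begin{proof}
We have $\cF^\vee(K_S)\cong\cF(-h_S)$, hence $h^2\big(S,\cF\big)=h^0\big(S,\cF(-h_S)\big)=0$. Since $\chi(\cF)=0$, the bundle $\cF$ has no cohomology. The same holds for $\cF(-h_S)$ by Serre duality.
\end{proof}

\begin{lemma}\label{lAdjoint}
For each $\eta\in\Pic^0(S)$ we have $h^0\big(S,\cO_S(h_S+K_S+\eta)\big)=\delta-\chi$. Moreover, $h^0\big(S,\cO_S(h_S+2K_S+\eta)\big)$ is either $0$ or $\delta-\chi+m$.
\end{lemma}
\begin{proof}
The first assertion follows from the Kodaira vanishing and Riemann--Roch theorems. If $h_S+K_S$ is nef and big, the second follows in the same way from the Kawamata--Viehweg vanishing theorem.

Otherwise, by adjunction theory (see \cite{SV}), $(S,h_S)$ is $\bP^2$ polarized by lines or by conics, a scroll, a conic bundle, or a del Pezzo surface with $h_S=-K_S$. In each case $h_S+2K_S$ has negative degree on a covering family of curves, so $h_S+2K_S+\eta$ is not effective.
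\end{proof}

We will work under the following condition.
\begin{equation}\label{eStar}
h^0\big(S,\cO_S(h_S+2K_S+\eta)\big)\le\max\{\,0,\delta-1\,\}\quad\text{for each $\eta\in\Pic^0(S)$.}
\end{equation}
By Lemma \ref{lAdjoint} it holds as soon as $m\le-q$.

Assume $\delta\ge0$ and Condition \eqref{eStar}. Fix $\eta\in\Pic^0(S)$ and a set $Z\subseteq S$ of $\delta$ general points. No non--zero section of $\cO_S(h_S+2K_S-2\eta)$ vanishes at all but at most one of the points of $Z$. Thus $Z$ has the Cayley--Bacharach property with respect to this line bundle. By \cite[Theorem 5.1.1]{HL} there is an exact sequence
\begin{equation}\label{seqSerre}
0\longrightarrow\cO_S(\eta)\longrightarrow\cF_\eta\longrightarrow\cI_{Z}(h_S+K_S-\eta)\longrightarrow0
\end{equation}
with $\cF_\eta$ locally free, hence in $\fM$.

When $\eta=0$ we denote by $s_0$ the section of $\cF_0$ defined by Sequence \eqref{seqSerre}. The same sequence gives
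\begin{equation}\label{eVanish}
h^0\big(S,\cF_0(K_S)\big)=h^0\big(S,\cF_0(-h_S)\big)=0 .
\end{equation}
The first vanishing shows that each morphism $\cF_0\to\cF_0(K_S)$ kills $s_0$. Such a morphism therefore factors through $\cI_Z(h_S+K_S)$, i.e. it comes from a section of $\cF_0(-h_S)$. Hence it is zero, and $\fM$ is smooth at $\cF_0$.

\section{Bundles with sections}\label{sCount}

In this section we describe what happens when all the deformations of a bundle in $\fM$ have sections.

\begin{proposition}\label{pCount}
Let $\fU\subseteq\fM$ be a non--empty irreducible open substack. Assume that each $\cF$ in $\fU$ satisfies
$$
\Hom(\cF,\cF(K_S))=0,\qquad h^0\big(S,\cF(K_S)\big)=0,\qquad h^0\big(S,\cF\big)\ne0 .
$$
Then there are $\cF$ in $\fU$, a divisor $D\ge0$ with $h^0\big(S,\cF(-D)\big)\ne0$, and non--negative integers $w,j,\gamma$ such that
\begin{equation}\label{eCount}
h_SD-D^2\le w-1+j-\gamma .
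\end{equation}
Moreover, the following assertions hold.
\begin{enumerate}
\item $w\le q$ and $j\le q$.
\item If $q\ge1$ and $Df=0$, then $w\le k$, where $k$ is the number of smooth fibres of $p$ contained in $D$, counted with multiplicity.
\item If $j>0$, then $h_S+2K_S-2D$ is effective and
$$
\gamma\ge\delta-D(h_S+K_S-D)-\dim\vert h_S+2K_S-2D\vert .
$$
\end{enumerate}
\end{proposition}
\begin{proof}
A non--zero section of a bundle $\cF$ in $\fU$ gives an exact sequence
\begin{equation}\label{seqSection}
0\longrightarrow\cO_S(D)\longrightarrow\cF\longrightarrow\cI_W(h_S+K_S-D)\longrightarrow0 .
\end{equation}
Here $D\ge0$ is the divisorial part of its zero locus, and $W$ is a finite scheme of length
$$
c:=c_2(\cF(-D))=\delta-D(h_S+K_S-D).
$$
Set $\Gamma:=h_S+2K_S-2D$ and $j:=h^0\big(S,\cI_W(\Gamma)\big)$. Twist Sequence \eqref{seqSection} by $\cO_S(K_S-D)$. Since $h^0\big(S,\cF(K_S-D)\big)=0$, the space $H^0\big(S,\cI_W(\Gamma)\big)$ injects into $H^1\big(S,\cO_S(K_S)\big)$. Thus $j\le q$.

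The pairs $(D,W)$ which occur are covered by countably many irreducible families. We choose the families so that $c$, $\dim\vert\Gamma\vert$ and the numbers $h^i\big(S,\cI_W(\Gamma)\big)$ are constant on each of them. When $q\ge1$ and $Df=0$, we also require $D$ to be the sum of a fixed divisor and of $k$ smooth fibres. Since $\mathbb C$ is uncountable, the extensions \eqref{seqSection} associated with one of these families dominate $\fU$.

Let $Y\subseteq\Pic(S)\times\operatorname{Hilb}^c(S)$ be the image of this family, and let $w$ be the dimension of its projection to $\Pic(S)$. Assertions (1) and (2) are then clear. The general fibre of the projection has dimension $2c-\gamma$ for some $\gamma\ge0$, so $\dim(Y)=w+2c-\gamma$.

If $j>0$, then $W$ lies on a member of $\vert\Gamma\vert$. The subschemes of $S$ of length $\ell$ supported at a given point depend on $\ell-1$ parameters (see \cite{Br}). Hence those of length $c$ supported on a given curve depend on at most $c$ parameters. Thus $2c-\gamma\le c+\dim\vert\Gamma\vert$, which is assertion (3).

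We now count the extensions. Fix a point of $Y$ and let $\mathcal Q:=\cI_W(h_S+K_S-D)$. The stack of the corresponding filtered sheaves with fixed determinant is the quotient of $\Ext^1(\mathcal Q,\cO_S(D))$ by the group $\mathbb G_m\ltimes\Hom(\mathcal Q,\cO_S(D))$. By Serre duality its dimension is
$$
h^1\big(S,\cI_W(\Gamma)\big)-h^2\big(S,\cI_W(\Gamma)\big)-1=j+c-\chi(\cO_S(\Gamma))-1 .
$$
Let $c_1:=c_1(\cF(-D))=\Gamma-K_S$. Computing $\dim(\fU)$ by Equality \eqref{eDim} applied to $\cF(-D)$, we obtain
$$
4c-c_1^2-3\chi\le(w+2c-\gamma)+j+c-\chi-\frac{c_1(c_1+K_S)}2-1 .
$$
This can be rewritten as
$$
c-\frac{c_1(c_1-K_S)}2-2\chi\le w-1+j-\gamma .
$$
The left--hand side is $-\chi(\cF(-D))$, so Inequality \eqref{eCount} follows from Equality \eqref{eRR}.
\end{proof}

\section{Special Ulrich bundles on ruled surfaces}\label{sRuled}

We begin with the surfaces of small irregularity.

\begin{proposition}\label{pSmallq}
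If $q\le1$ and Condition \eqref{eStar} holds, then $S$ supports a special Ulrich bundle of rank $2$.
\end{proposition}
\begin{proof}
Lemma \ref{lAdjoint} gives $\delta\ge\chi\ge0$, so the bundles $\cF_\eta$ exist. The same lemma gives $h^0\big(S,\cI_Z(h_S+K_S-\eta)\big)=0$, because $Z$ is general.

Let $q=1$ and choose $\eta\ne0$. Then $h^0\big(S,\cF_\eta\big)=0$ by Sequence \eqref{seqSerre}, and Lemma \ref{lUlrich} applies.

Let $q=0$. Then $s_0$ spans $H^0\big(S,\cF_0\big)$, and its zero locus is finite. In any family of bundles, the non--zero sections up to scalars form a scheme which is proper over the base. Those vanishing along a curve form a closed subset of this scheme. Hence there is an irreducible open neighbourhood $\fU$ of $\cF_0$ in which no bundle has a non--zero section vanishing along a curve.

By semicontinuity we can also assume that the first two hypotheses of Proposition \ref{pCount} hold on $\fU$. If every bundle in $\fU$ had a section, that proposition would apply with $D=0$ and $w=j=0$. Inequality \eqref{eCount} would then read $0\le-1-\gamma$, which is absurd. We conclude by Lemma \ref{lUlrich}.
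\end{proof}

\begin{example}\label{eTable}
The surfaces in classes (XXXI) and (XLIV) of \cite[Table A]{Cs3} have $h^1\big(S,\cO_S(h_S)\big)=1$, so \cite{Cs1} and \cite{Cs2} do not apply to them directly. They have $(q,m)=(0,-5)$ and $(q,m)=(1,-8)$ respectively, hence Proposition \ref{pSmallq} covers both.

The proposition also covers each surface with $q\le1$ which has a ruling by curves of degree at most $3$. Indeed, $h_S+2K_S$ has negative degree on these curves.
\end{example}

When $q\ge2$ the bundle $\cF_0$ may have several sections, and they may vanish along curves. We restrict these curves by looking at the fibres of the ruling.

\begin{lemma}\label{lBalanced}
Assume $q\ge2$, $a\ge2$ and Condition \eqref{eStar}. Then $\delta\ge0$, so $\cF_0$ exists. If $\cF$ is a general deformation of $\cF_0$ in $\fM$ and $h^0\big(S,\cF(-D)\big)\ne0$, then $2Df\le a-1$.
\end{lemma}
\begin{proof}
A general hyperplane section covers $B$ with degree $a$. The Hurwitz formula gives $\pi-1\ge a(q-1)$, whence
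$$
\delta\ge(a-2)(q-1)\ge a-2\ge0 .
$$
Restricting to $f$ and using Condition \eqref{eStar}, we find
$$
h^0\big(S,\cO_S(h_S+2K_S+f)\big)\le\max\{\,0,\delta-1\,\}+\max\{\,0,a-3\,\}\le2\delta .
$$
On a space of sections of dimension at least $2$, being singular at a general point imposes at least two conditions, because a non--constant rational function has non--zero differential. A space of dimension $1$ is killed by one general point. It follows that $h^0\big(S,\cI_Z^2(h_S+2K_S+f)\big)=0$.

Let $\varphi\colon\cF_0\to\cF_0(K_S+f)$ be a morphism. Then $s_0\wedge\varphi(s_0)$ is a section of $\cI_Z^2(h_S+2K_S+f)$, hence it is zero. Since $Z$ is finite, $\varphi(s_0)$ is the product of $s_0$ and a section of $\cO_S(K_S+f)$, so $\varphi(s_0)=0$. Thus $\varphi$ comes from a section of $\cF_0(f-h_S)$. This bundle has no sections by Sequence \eqref{seqSerre}, because both $f-h_S$ and $K_S+f$ have negative degree on $f$.

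By Serre duality $h^2\big(S,\ad(\cF_0)(-f)\big)=0$. Hence the restriction map
$$
H^1\big(S,\ad(\cF_0)\big)\longrightarrow H^1\big(f,\ad(\cF_0)\otimes\cO_f\big)
$$
is surjective. Since $\fM$ is smooth at $\cF_0$, the deformations of $\cF_0$ induce a versal deformation of its restriction to $f\cong\bP^1$. Thus a general deformation $\cF$ has balanced splitting type on $f$, hence on all but finitely many fibres. Its degree on a fibre is $a-2$, so both summands have degree at most $(a-1)/2$. Restricting a non--zero section of $\cF(-D)$ to a general fibre gives the last assertion.
\end{proof}

\begin{proposition}\label{pLargeq}
If $q\ge2$, $a\ge2$, $m\le3(1-q)$ and $d\ge2a^2(q-1)$, then $S$ supports a special Ulrich bundle of rank $2$.
\end{proposition}
\begin{proof}
Condition \eqref{eStar} holds because $3(1-q)\le-q$. Consider the component of $\fM$ through $\cF_0$. By semicontinuity it has a non--empty irreducible open substack $\fU$ on which the conclusion of Lemma \ref{lBalanced} and the first two hypotheses of Proposition \ref{pCount} hold.

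By Lemma \ref{lUlrich} it suffices to find in $\fU$ a bundle without sections. Assume that there is none. Let $D,w,j,\gamma$ be given by Proposition \ref{pCount}, and set $e:=h_SD-D^2$.

\smallbreak
{\sl The case $Df>0$.} Let $y:=Df/a$, so that $y<1/2$ by Lemma \ref{lBalanced}. The class $D-yh_S$ is orthogonal to $f$, and $f^2=0$. The Hodge index theorem gives $(D-yh_S)^2\le0$, whence
\begin{equation}\label{eHodge}
e\ge(1-2y)\,h_SD+y^2d\ge(1-2y)\,h_SD+2(Df)^2(q-1).
\end{equation}
On the other hand, Inequality \eqref{eCount} gives $e\le q-1+j\le2q-1$.

If $Df\ge2$, then $e\ge8(q-1)\ge2q$, a contradiction.

If $Df=1$ and $a\le5$, then $h_S+2K_S-2D$ has degree $a-6<0$ on $f$. Hence $j=0$ and $e\le q-1$, while $e\ge2(q-1)$ by Inequality \eqref{eHodge}.

If $Df=1$ and $a\ge6$, then $1-2y\ge2/3$. A component of $D$ dominates $B$, so it has geometric genus at least $2$, hence degree at least $4$. Inequality \eqref{eHodge} gives $e>2q$, again a contradiction.

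\smallbreak
{\sl The case $Df=0$.} Write $D$ as the sum of $k$ smooth fibres and of a divisor $D'\ge0$ supported on the singular fibres. We have $D'^2\le0$ and
$$
e=ka+h_SD'-D'^2\ge k-D'^2 .
$$
Since $w\le k$, Inequality \eqref{eCount} yields
\begin{equation}\label{eVertical}
1\le1-D'^2\le e+1-k\le j-\gamma\le q-\gamma .
\end{equation}
In particular $j>0$ and $-D'^2\le q-1$.

The sheaf $R^1p_*\cO_{D'}$ is a quotient of $R^1p_*\cO_S=0$. Thus $\chi(\cO_{D'})\ge0$, i.e. $D'K_S\le-D'^2$. It follows that
\begin{equation}\label{eDK}
DK_S=-2k+D'K_S\le q-1-2k .
\end{equation}
Since $j>0$, the divisor $h_S+2K_S-2D$ is effective, and so is $h_S+2K_S$. By Lemma \ref{lAdjoint},
$$
\dim\vert h_S+2K_S-2D\vert\le\dim\vert h_S+2K_S\vert=\delta-\chi+m-1 .
$$
Assertion (3) of Proposition \ref{pCount} then gives $\gamma\ge\chi-m+1-e-DK_S$. Substituting in Inequality \eqref{eVertical} and using Inequality \eqref{eDK}, we obtain
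$$
\chi-m+2\le q+k+DK_S\le2q-1 .
$$
Since $\chi=1-q$, this means $m\ge4-3q$, contradicting the hypothesis.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tRuled}.}
If $q\ge1$ and $a=1$, then $S$ is a scroll, so it has an Ulrich line bundle $\cA$ (see \cite[Proposition 5]{Bea}). The bundle $\cA\oplus\cA^\vee(3h_S+K_S)$ is then Ulrich and special. We can thus assume $a\ge2$ whenever $q\ge1$. Cases (1) and (2) follow from Propositions \ref{pSmallq} and \ref{pLargeq}.

Now let $h_SK_S\le0$, so that $m\le K_S^2$.

Let $q=0$. If $K_S^2\le0$, we are in case (1). If $K_S^2>0$, then $-K_S$ is effective by the Riemann--Roch theorem. Hence
$$
h^0\big(S,\cO_S(h_S+2K_S)\big)\le h^0\big(S,\cO_S(h_S+K_S)\big)=\delta-1,
$$
and Proposition \ref{pSmallq} applies.

Let $q\ge1$. The surface $S$ is obtained from a geometrically ruled surface $S_0$ by $t\ge0$ successive blow ups, so $K_S^2=8(1-q)-t$. Let $e_1,\dots,e_t$ be the total transforms of the exceptional curves, and let $\mu_i:=h_Se_i$. Each $e_i$ is an effective divisor contained in a fibre, hence $0\le\mu_i\le a$.

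Let $h_0$ be the image of $h_S$ on $S_0$. Then $h_0^2=d+\sum\mu_i^2$ and $h_SK_S=h_0K_{S_0}+\sum\mu_i$. On $S_0$ we have $a\,h_0K_{S_0}=2a^2(q-1)-h_0^2$. Therefore
\begin{equation}\label{eBlowUp}
a\,h_SK_S=2a^2(q-1)-d+\sum_{i=1}^t\mu_i(a-\mu_i),
\end{equation}
and $d\ge2a^2(q-1)$.

If $q\ge2$, then $m\le8(1-q)\le3(1-q)$, and we are in case (2). If $q=1$, then either $t\ge1$ and $K_S^2<0$, or $t=0$ and $h_SK_S<0$ by Equality \eqref{eBlowUp}. Either way $m\le-1$, and we are in case (1).
\qed
\medbreak

\begin{remark}\label{rLimit}
Equality \eqref{eRR} gives $\chi(\cF(K_S))=m$ for each $\cF$ in $\fM$. If $\cF$ has no sections and $h_S+K_S$ is effective, then $h^2\big(S,\cF(K_S)\big)=h^0\big(S,\cF(-h_S-K_S)\big)=0$. When $m>0$ such a bundle therefore has $h^0\big(S,\cF(K_S)\big)\ne0$, and Proposition \ref{pCount} cannot be used to find it. We do not know whether Theorem \ref{tRuled} holds for every ruled surface.
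\end{remark}

\section{Surfaces of small degree}\label{sSmall}

\noindent{\it Proof of Theorem \ref{tSmall}.}
A general hyperplane section $C$ of $S$ satisfies $h^0\big(C,\cO_C(h_S)\big)\ge N$. If $h^1\big(C,\cO_C(h_S)\big)=0$, then $\pi\le d+1-N\le d/2$. Otherwise equality holds in Clifford's theorem. Since $\cO_C(h_S)$ is very ample, it is then the canonical bundle of $C$. In both cases $2\pi-2\le d$, i.e. $h_SK_S\le0$.

It follows that either all the plurigenera of $S$ vanish, or a multiple of $K_S$ is trivial. In the first case $S$ is ruled, and Theorem \ref{tRuled} applies. In the second case
$$
N+1\le h^0\big(S,\cO_S(h_S)\big)=\chi(\cO_S)+\frac d2 ,
$$
so $\chi(\cO_S)\ge2$ and $S$ is a $K3$ surface. Every polarized $K3$ surface has a special Ulrich bundle of rank $2$ by \cite[Theorem 1]{Fa}. The assertion on the Chow form follows from \cite{ESW}.
\qed
\medbreak

We finally turn to wildness. We use the following criterion from \cite{FPL} (see also \cite[Theorem 2.2]{Cs3}): if $\cA$ and $\cB$ are non--isomorphic stable Ulrich bundles with $h^1\big(S,\cA\otimes\cB^\vee\big)\ge3$, then $S$ is Ulrich--wild.

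\begin{lemma}\label{lWild}
Let $S$ be a ruled surface with $K_S^2\le0$ which supports a special Ulrich bundle $\cE$ of rank $2$. Then $S$ is Ulrich--wild.
\end{lemma}
\begin{proof}
The Riemann--Roch theorem gives $-\chi(\cE\otimes\cE^\vee)=d-K_S^2+4\chi$. We have
\begin{equation}\label{eFive}
d-K_S^2+4\chi\ge5,\qquad d-K_S^2+6\chi\ge5 .
\end{equation}
This is clear if $q=0$. If $q\ge1$, it follows from $K_S^2\le8\chi\le0$, because irregular surfaces have degree at least $5$.

Assume that $\cE$ is stable. The moduli space of stable bundles has dimension at least $1-\chi(\cE\otimes\cE^\vee)>0$ at $\cE$, and being Ulrich is an open condition. Hence $\cE$ has a stable Ulrich deformation $\cE'\not\cong\cE$. We have $h^1\big(S,\cE'\otimes\cE^\vee\big)\ge5$, so the criterion applies.

Otherwise $\cE$ is an extension of two Ulrich line bundles $\cA$ and $\cB$ (see \cite[Theorem 2.9]{CHGS}). Then
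$$
-\chi(\cA\otimes\cB^\vee)-\chi(\cB\otimes\cA^\vee)=d-K_S^2+6\chi .
$$
If $\cA\cong\cB$, this would give $d=K_S^2-8\chi\le0$. Thus $\cA\not\cong\cB$. By Inequalities \eqref{eFive}, one of $\cA\otimes\cB^\vee$ and $\cB\otimes\cA^\vee$ has $h^1\ge3$, and the criterion applies again.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tWild}.}
By the proof of Theorem \ref{tSmall}, $S$ is either a $K3$ surface or ruled. In the former case $S$ is Ulrich--wild (see \cite{Fa} and \cite[Example 3.2]{Cs3}). If $S$ is ruled and $K_S^2\le0$, it is Ulrich--wild by Theorem \ref{tSmall} and Lemma \ref{lWild}. None of these surfaces has $\pi=0$, since surfaces of sectional genus $0$ have $K_S^2\ge8$.

It remains to consider the case where $S$ is ruled and $K_S^2>0$. Then $S$ is rational, and $-K_S$ is effective and non--zero. Hence $d>2\pi-2$, and restricting to a hyperplane section gives $h^1\big(S,\cO_S(h_S)\big)=0$. By \cite[Theorem 1.3]{Cs1}, such a surface is Ulrich--wild if and only if either $\pi\ge1$ or $d\ge5$.
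\qed

\end{document}
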